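# Algebraic List-Decoding of Subspace Codes: How Long Must the Packets Be?

Claude

*Autonomous unpublished manuscript*

**Abstract**—Subspace codes protect random network coding against lost and injected packets. When a fraction $\rho$ of the packets is corrupted, the known explicit codes can be list-decoded in polynomial time at packet rate $1-\rho-\varepsilon$, provided that the payload is $h=\Theta(\varepsilon^{-2})$ times as long as the header. Random codes need only $h=\Theta(\varepsilon^{-1})$. Matching this with an efficient decoder is an open problem, and so is improving on unique decoding when $h=1$.

We determine what interpolation can achieve for these two problems. First, we construct explicit subcodes of the Koetter–Kschischang codes, over every finite field, which are list-decodable in polynomial time at every rate below
$$
\frac1h\sum_{s=1}^{h}\Bigl(1-\rho-\frac{\rho}{s}\Bigr)_{+}.
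$$
Hence $h=O(\varepsilon^{-1}\log\varepsilon^{-1})$ suffices. Second, we prove a converse for all linear codes and a general class of interpolation decoders, which may use any number of rounds and subexponential branching. In this class $h=\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ is necessary, a single round requires $h=\Omega(\varepsilon^{-2})$, and for $h=1$ unique decoding is optimal.

**Index Terms**—list-decoding, subspace codes, rank metric, linearized polynomials, interpolation

## I. Introduction

List-decoding allows a receiver to correct more than half the minimum distance of a code, at the price of returning several candidates. For the subspace codes of Koetter and Kschischang [1], which we call KK codes, this study was begun by Mahdavifar and Vardy [2]. They modified the construction, gained at low rates, and asked what can be done at higher rates. Some change to the construction is needed, since certain KK codes have exponentially large lists just beyond the unique decoding radius [3].

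The answer depends on the shape of the packets. Suppose that $n$ packets are sent, each with $n$ header symbols and $m=hn$ payload symbols, and that $\rho n$ of them are corrupted. Unique decoding permits rate $1-2\rho$. In the corresponding rank-metric problem, the list-decoding capacity is $(1-\rho)(1-\rho/h)$ [4]. Thus rate $1-\rho-\varepsilon$ is possible in principle with $h=O(1/\varepsilon)$.

Efficient decoders have needed much longer packets. After the work in [2] and [5], Guruswami and Xing [6] reached rate $1-\rho-\varepsilon$ with random subcodes of KK codes, and Guruswami, Wang and Xing [7] made the subcodes explicit. Both need $h=\Theta(1/\varepsilon^2)$. Random Gabidulin codes have small lists [8], [9], even for $h=O(1/\varepsilon)$ over suitable fields [10], but no efficient list-decoder is known for them. For short packets, gains at low rates were obtained by Xing and Yuan [11] and by Liu, Xing and Yuan [12].

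Two questions stand out. Xing and Yuan [11] ask for explicit, efficiently decodable codes with $h=\Theta(1/\varepsilon)$. Guo, Xing, Yuan and Zhang [8] ask for explicit codes with $h=1$ that are list-decodable beyond the unique decoding radius.

In this paper we answer the first question up to a logarithmic factor. We then show that interpolation, in the sense of Definition 3, can neither remove that factor nor answer the second question. For fixed $\rho$, the ratio needed for rate $1-\rho-\varepsilon$ is as follows.

| Decoder | Ratio $h$ | Construction | Converse |
|---|---|---|---|
| one round of interpolation | $\Theta(\varepsilon^{-2})$ | [7] | Theorem 11 |
| any number of rounds | $\Theta(\varepsilon^{-1}\log\varepsilon^{-1})$ | Theorem 6 | Theorem 13 |
| exhaustive search | $\Theta(\varepsilon^{-1})$ | [4] | [4] |

The obstacle in [6] and [7] is that one interpolation polynomial leaves a large space of candidates. Every coefficient of the message must then be constrained in order to prune that space. We constrain mainly the top coefficients. This lowers the degree of the differences between candidates, which makes room for another interpolation. Section III explains the idea for $h=2$, and Section IV carries it out in general.

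The converse is proved in Section V. It rests on the fact that an equation justified by counting roots must hold on every codeword on which it nearly holds. An adversary can therefore inject a few vectors from each of several codewords and force the equation to hold on all the candidates. This is a limit on a method, and not a lower bound against all polynomial-time algorithms. Section VI describes what it leaves open.

## II. Prior Work

We first recall the channel and the algebraic tools. Throughout, $(a)_+=\max(a,0)$, and dimensions are over $\mathbb F_q$ unless another field is named.

Let $W=\mathbb F_q^n\oplus\mathbb F_q^m$. We identify a linear map $f:\mathbb F_q^n\to\mathbb F_q^m$ with its $m\times n$ matrix, and we transmit its graph
$$
V_f=\{(x,f(x)):x\in\mathbb F_q^n\}.
$$
This is the lifting of [13]. A *linear code* $\mathcal C$ is an $\mathbb F_q$-space of such maps, and all subcodes below are linear. The *packet rate* [2] is $R=\dim\mathcal C/(nm)$.

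**Definition 1** [1]**.** A received subspace $U\subseteq W$ is *within $(e,t)$* of $V$ if
$$
\dim V/(U\cap V)\le e\quad\text{and}\quad \dim U/(U\cap V)\le t .
$$
That is, the operator channel has caused at most $e$ erasures and $t$ errors. □

If $Y-f$ has rank at most $r$, then $V_Y$ is within $(r,r)$ of $V_f$. Thus rank errors are covered by the case $e=t=r$, for which we write $\rho=r/n$. We always assume $e<n$.

The Singleton bound [14] states that a nonzero linear code $\mathcal D$ of $a\times b$ matrices with minimum rank $d$ satisfies
$$
\dim\mathcal D\le ab-(d-1)\max(a,b). \tag{1}
$$

A linearized polynomial over an extension $\mathbb F$ of $\mathbb F_q$ has the form $\sum_i a_iX^{[i]}$, where $X^{[i]}=X^{q^i}$. It defines an $\mathbb F_q$-linear map. Composition is denoted by $\otimes$ and adds $q$-degrees. The roots of a nonzero polynomial of $q$-degree $d$ form a space of dimension at most $d$.

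Let $h$ divide $m$, with $m\ge hn$, and put $\mathbb F=\mathbb F_{q^{m/h}}$. We identify $\mathbb F_q^m$ with $\mathbb F^h$, and $\mathbb F_q^n$ with a subspace of $\mathbb F$. A KK code with evaluation points in the subfield $\mathbb F$, as used in [6], then consists of the maps
$$
f(X)=\sum_{i<k}u_iX^{[i]},\qquad u_i\in\mathbb F^h .
$$
We write $f_j$ for the $j$-th component of $f$. The *leading coefficient* of $f\ne0$ is the last nonzero vector $u_i$.

We need two known pseudorandom objects. The first is the evasive subspace of [7], which builds on [15]. The second is a weak form of the subspace designs of Guruswami and Kopparty [16]. Proofs of the exact versions used here are in the Appendix.

**Lemma 1.** *If $|\mathbb F|\ge h$, there are explicit $\mathbb F_q$-subspaces $\mathbb F^h=S_0\supseteq S_1\supseteq\dots\supseteq S_h$ such that $S_s$ has codimension at most $sm/h$, and $\dim(\Lambda\cap S_s)\le h^2$ for every $\mathbb F$-subspace $\Lambda$ of $\mathbb F$-dimension $s$.*

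**Lemma 2.** *Fix $h$ and $0<\varepsilon<1$, and let $n$ be large. There are explicit subspaces $G_0,\dots,G_{n-1}$ of $\mathbb F_q^m$, each of codimension at most $\varepsilon m$, such that every subspace of dimension at most $h^2$ meets at most $3h^2/\varepsilon$ of them nontrivially.*

## III. The Simplest Case: Two Rounds

This section is informal, and its claims are special cases of Theorem 6. Take $h=2$ and $e=t=r=\rho n$, with $\rho<1/2$.

### A. What one round gives

A message is a pair $(f_1,f_2)$ of linearized polynomials. The error spans at most $r$ dimensions of $\mathbb F^2$, so it is annihilated by some nonzero $A_1(Y_1)+A_2(Y_2)$ of $q$-degree at most $r/2$. If the message has $q$-degree below $k_2=n-3r/2$, interpolation gives an identity
$$
A_1\otimes f_1+A_2\otimes f_2=\Omega .
$$
This is one equation in two unknown polynomials. The differences between its solutions have all their leading coefficients on a single line $\Lambda\subset\mathbb F^2$.

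The method of [6] and [7] places every coefficient in a subspace that almost avoids all lines. This costs half of each coefficient and leaves rate $\frac12-\frac34\rho$.

### B. A second round

Let us impose that constraint only on the coefficients $u_i$ with $i\ge k_1=n-2r$. The solutions then fall into a bounded number of cosets. Within one coset, differences have $q$-degree below $k_1$, which is the range of unique decoding. A second interpolation therefore finishes the job. The rate is now
$$
\frac{k_1+k_2}{2n}=1-\frac74\rho .
$$

The first round is the collaborative decoding of interleaved Gabidulin codes [17]. Protecting different layers unequally is borrowed from the multilevel concatenation of Blokh and Zyablov [18].

## IV. Codes with an Arbitrary Ratio

### A. Encoding and decoding

Put $k_0=0$ and
$$
k_s=\bigl(n-e-\lfloor t/s\rfloor\bigr)_+,\qquad s=1,\dots,h .
$$
These numbers are nondecreasing in $s$.

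**Encoding.** The code $\mathcal C$ consists of all $f=\sum_{i<k_h}u_iX^{[i]}$ such that
$$
u_i\in S_s\cap G_i\quad\text{whenever } k_s\le i<k_{s+1}. \tag{2}
$$
The encoder maps the message linearly to such an $f$ and transmits $V_f$.

For a nonzero subcode $\mathcal D$, let $\Lambda(\mathcal D)$ be the $\mathbb F$-span of the leading coefficients of its nonzero elements. The $\mathbb F$-dimension $s$ of this span is the *width* of $\mathcal D$. Let $\mathcal D^-$ consist of zero and the elements of $\mathcal D$ with $q$-degree below $k_s$.

**List-decoding algorithm.** The input is $U$. The decoder treats a coset $g+\mathcal D$ of candidates as follows, starting from $0+\mathcal C$.

1. *Output.* If $\mathcal D=0$, output $g$ if $U$ is within $(e,t)$ of $V_g$, and return.

2. *Splitting.* If $\mathcal D^-\ne\mathcal D$, partition $g+\mathcal D$ into cosets of $\mathcal D^-$, treat each of them, and return.

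3. *Interpolation.* Let $s$ be the width of $\mathcal D$. Choose a set $J$ of $s$ coordinates onto which $\Lambda(\mathcal D)$ projects bijectively. Find linearized polynomials $A_j$, $j\in J$, not all zero and of $q$-degree at most $\lfloor t/s\rfloor$, and $\Omega$ of $q$-degree below $n-e$, such that
$$
\sum_{j\in J}A_j\bigl(y_j-g_j(x)\bigr)=\Omega(x)\quad\text{for all }(x,y)\in U. \tag{3}
$$
If there are none, return.

4. *Elimination.* Compute the set of all $g+f$, with $f\in\mathcal D$, for which
$$
\sum_{j\in J}A_j\otimes f_j=\Omega. \tag{4}
$$
If it is nonempty, it is a coset of a subcode. Treat that coset.

Condition (3) is an $\mathbb F$-linear system, with one equation for each vector in a basis of $U$. Condition (4) is an $\mathbb F_q$-linear system. The space $\Lambda(\mathcal D)$ is read off from an echelon basis of $\mathcal D$.

### B. Correctness of the algorithm

Put $B=3h^4/\varepsilon$. Call a codeword *close* if $U$ is within $(e,t)$ of its graph.

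**Lemma 3.** *The codimension of $\mathcal D^-$ in $\mathcal D$ is at most $B$.*

*Proof.* Let $s$ be the width, and put $\Lambda'=\Lambda(\mathcal D)\cap S_s$. By Lemma 1, $\dim\Lambda'\le h^2$. By (2) and the nesting of the spaces $S_s$, an element of $\mathcal D$ of $q$-degree $i\ge k_s$ has its leading coefficient in $\Lambda'\cap G_i$. Filtering $\mathcal D$ by $q$-degree bounds the codimension by $\sum_i\dim(\Lambda'\cap G_i)$. By Lemma 2, at most $3h^2/\varepsilon$ terms are nonzero, and each is at most $h^2$. ∎

**Lemma 4.** *Let $\mathcal D=\mathcal D^-\ne0$ have width $s$, and let $J$ be as in Step 3. Consider the nonzero forms $A(y)=\sum_{j\in J}A_j(y_j)$ of $q$-degree at most $\lfloor t/s\rfloor$, and write $A\otimes f=\sum_jA_j\otimes f_j$.*

*(i) Every subspace $T\subseteq\mathbb F^h$ of dimension at most $t$ is annihilated by some such $A$.*

*(ii) For every such $A$ and every $f\in\mathcal D$, the polynomial $A\otimes f$ has $q$-degree below $n-e$.*

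*(iii) For every such $A$ there is $f\in\mathcal D$ with $A\otimes f\ne0$.*

*Proof.* A basis of $T$ imposes at most $t$ homogeneous $\mathbb F$-linear conditions on $s(\lfloor t/s\rfloor+1)>t$ coefficients. This proves (i).

Since $\mathcal D^-\neq0$, we have $k_s\ge1$. Hence $k_s+\lfloor t/s\rfloor=n-e$, which proves (ii).

For (iii), let $d$ be the largest $q$-degree among the $A_j$, and let $a_j$ be the coefficient of $X^{[d]}$ in $A_j$. If $f$ has $q$-degree $i$ and leading coefficient $v$, then the coefficient of $X^{[d+i]}$ in $A\otimes f$ is $\sum_{j\in J}a_jv_j^{q^d}$. As $f$ varies, the vectors $(v_j)_{j\in J}$ span $\mathbb F^J$. So do their images under the Frobenius automorphism. Since $(a_j)\ne0$, the coefficient is nonzero for some $f$. ∎

**Lemma 5.** *Suppose that Step 3 is reached and that $g+f$ is close, where $f\in\mathcal D$. Then (3) has a solution, and $f$ satisfies (4) for every solution.*

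*Proof.* The map $(x,y)\mapsto y-g(x)-f(x)$ on $U$ has kernel $U\cap V_{g+f}$. Its image $T$ therefore has dimension at most $t$. Take $A$ from Lemma 4(i) and put $\Omega=A\otimes f$. By Lemma 4(ii), this solves (3).

Now take any solution. The polynomial $A\otimes f-\Omega$ vanishes at $x$ whenever $(x,y)\in U\cap V_{g+f}$. These $x$ span at least $n-e$ dimensions, while the $q$-degree is below $n-e$. So the polynomial is zero. ∎

**Theorem 6.** *Fix a prime power $q$, an integer $h\ge1$ and $0<\varepsilon<1$. Let $n$ be large, let $m\ge hn$ be a multiple of $h$, and let $e<n$ and $t$ be arbitrary. The code $\mathcal C$ is constructible in deterministic polynomial time and has packet rate at least*
$$
\frac1h\sum_{s=1}^h\Bigl(1-\frac en-\frac t{sn}\Bigr)_+-\varepsilon. \tag{5}
$$
*For every $U$, the algorithm outputs exactly the close codewords. There are at most $L=q^{3h^5/\varepsilon}$ of them, and the running time is $L\cdot\mathrm{poly}(m)$.*

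*Proof.* By (2) and Lemmas 1 and 2,
$$
\dim\mathcal C\ge\sum_{s=0}^{h-1}(k_{s+1}-k_s)\Bigl(\frac{(h-s)m}{h}-\varepsilon m\Bigr)\ge\frac mh\sum_{s=1}^hk_s-\varepsilon mn .
$$
Distinct polynomials give distinct maps because $k_h\le n$. This proves (5).

Splitting loses no candidate. By Lemma 5, Steps 3 and 4 lose no close codeword. Hence the output is correct.

Follow one path of the recursion. Every call lowers $\dim\mathcal D$, by the test in Step 2 or by Lemma 4(iii). So the path has at most $mn+1$ calls. The width never increases along it. After a split at width $s$, all later subcodes have $q$-degree below $k_s$, so there is no second split at that width. The path thus contains at most $h$ splits. By Lemma 3, each has at most $q^B$ branches, and the recursion has at most $q^{hB}=L$ leaves. ∎

### C. Code parameters

Put $e=t=\lfloor\rho n\rfloor$ and use $\sum_{s\le h}1/s\le1+\ln h$.

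**Corollary 7.** *Over every finite field, explicit linear codes of $hn\times n$ matrices are list-decodable in polynomial time from $\rho n$ rank errors, with list size independent of $n$, at every rate below*
$$
1-\rho-\rho\,\frac{1+\ln h}{h}.
$$
*In particular, rate $1-\rho-\varepsilon$ is achieved with $h=O(\varepsilon^{-1}\log\varepsilon^{-1})$.*

For $h=2$, formula (5) gives every radius below
$$
\max\Bigl\{\tfrac47(1-R),\ \tfrac23(1-2R)\Bigr\}.
$$
The second term is the radius obtained in [11]. The first exceeds the unique decoding radius $\frac12(1-R)$ at every rate $R<1$.

## V. The Limits of Interpolation

From now on $\mathcal C$ is an arbitrary linear code of $m\times n$ matrices, and $e,t\ge1$. No structure over an extension field is assumed.

### A. Sound equations

Suppose that the current candidates form a coset $g+\mathcal D$. An *equation* is an $\mathbb F_q$-linear map $Q$, from $W$ to any vector space, that vanishes on $U$. A candidate *satisfies* it if $Q$ vanishes on its graph.

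An equation has rank at most $e$ on the graph of a close codeword. We call it *sound* if, on the graph of each candidate, it is either zero or of rank greater than $e$. This is what counting roots provides, in [1], in [7] and in Lemma 5.

A decoder may also work with orthogonal complements, where errors and erasures change places. A *dual equation* vanishes on $U^\perp$, and a candidate $f$ satisfies it if it vanishes on $V_f^\perp$. It is sound if, for each candidate $f$, it is zero or of rank greater than $t$ on $V_f^\perp$.

For a subspace $Z\subseteq\mathbb F_q^m$, let $\mathcal D_Z$ be the subcode of words whose columns lie in $Z$. Let $\mathcal D/Z$ be the code obtained by reducing all columns modulo $Z$. Its dimension is $\dim\mathcal D-\dim\mathcal D_Z$.

Call $Z$ *closed* for $\mathcal D$ if $\mathcal D/Z$ has no word of rank between $1$ and $e$. Any subspace containing all columns of $\mathcal D$ is closed, and intersections of closed subspaces are closed. Hence every subspace $T$ lies in a smallest closed subspace $\mathrm{cl}(T)$.

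**Definition 2.** A subspace $T$ *generates* $\mathcal D$ if $\mathrm{cl}(T)$ contains all columns of $\mathcal D$. The code $\mathcal D$ is *stalled* if it is generated by a subspace of dimension at most $t$, and its transpose has the same property with $e$ and $t$ interchanged. □

**Lemma 8.** *If $\mathcal D$ is stalled, then for every $g$ there is a subspace $U$ within $(e,t)$ of $V_g$ such that all of $g+\mathcal D$ satisfies every sound equation and every sound dual equation. If $e=t\le\min(m,n)$, then $U$ can be taken to be the graph of a matrix.*

*Proof.* After the change of coordinates $(x,y)\mapsto(x,y-g(x))$, we may assume $g=0$. Let $T\subseteq\mathbb F_q^m$ and $T'\subseteq\mathbb F_q^n$ be the two generators, and put $U=T'^\perp\oplus T$.

A sound equation $Q$ has rank at most $e$ on $V_0$, so it vanishes there. Thus $Q(x,y)=A(y)$ for a linear map $A$. By soundness, $\ker A$ is closed. It contains $T$, and therefore it contains all columns of $\mathcal D$.

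The dual case is identical, since $U^\perp=T'\oplus T^\perp$ and $V_f^\perp$ is the graph of $-f^{\mathsf T}$. If $e=t$, enlarge $T$ and $T'$ to dimension $e$. The same argument then applies to the graph of any matrix with column space $T$ and row space $T'$. ∎

We allow the decoder, before each round, to split its candidates into at most $q^\eta$ cosets of a subcode determined by $\mathcal D$. We place no limit on the number of rounds or on the time spent finding equations. By Lemma 8, the following condition is necessary if such a decoder is to be sure of eliminating a candidate, whichever subcode it holds.

**Definition 3.** The code $\mathcal C$ is *$\eta$-interpolable* if each of its subcodes has a subcode of codimension at most $\eta$ that is zero or not stalled. It is *$\eta$-interpolable in one round* if $\dim\mathcal C_{\mathrm{cl}(T)}\le\eta$ whenever $\dim T\le t$, where closure is taken for $\mathcal C$. □

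The second property implies the first, because a subspace that is closed for $\mathcal C$ is closed for every subcode. The decoders of [1] and [7] find one sound equation whose solutions in the code have bounded dimension. Those codes are therefore interpolable in one round, with $\eta=0$ and $\eta=O(1)$ respectively.

**Lemma 9.** *The code of Theorem 6 is $hB$-interpolable.*

*Proof.* Start from any subcode and replace $\mathcal D$ by $\mathcal D^-$ until $\mathcal D=0$ or $\mathcal D=\mathcal D^-$. There is at most one replacement at each width, so the codimension is at most $hB$. Suppose that the result is nonzero, and let $\dim T\le t$. Take $A$ from Lemma 4(i). By (ii) and root counting, $\ker A$ is closed. By (iii), it does not contain all columns of $\mathcal D$. So $T$ does not generate $\mathcal D$. ∎

All three converses use the following greedy adversary.

**Lemma 10.** *Let all columns of $\mathcal D$ lie in $Z$. There are closed subspaces $Z_0\subset\dots\subset Z_N\subseteq Z$, of dimensions $z_i$, and positive integers $\delta_0,\dots,\delta_{N-1}$, with these properties.*

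*(i) $\mathcal D/Z_N=0$, and for $i<N$ the code $\mathcal D/Z_i$ is nonzero with minimum rank $e+\delta_i$.*

*(ii) $z_{i+1}\ge z_i+e+\delta_i$.*

*(iii) $Z_i$ is the closure of a subspace of dimension at most $\delta_0+\dots+\delta_{i-1}$.*

*In particular, $\mathcal D$ is generated by a subspace of dimension at most $\sum_i\delta_i$.*

*Proof.* Put $Z_0=\mathrm{cl}(0)$. If $\mathcal D/Z_i\ne0$, choose $f\in\mathcal D$ of least positive rank modulo $Z_i$. Since $Z_i$ is closed, this rank is $e+\delta_i$ with $\delta_i\ge1$. Adjoin to $Z_i$ a set of $\delta_i$ columns of $f$ that are independent modulo $Z_i$, and let $Z_{i+1}$ be the closure. Modulo $Z_{i+1}$ the word $f$ has rank at most $e$, so $Z_{i+1}$ contains all its columns. This gives (ii), and (iii) follows by induction. All these spaces lie in $Z$, because $Z$ is closed. ∎

### B. One round

**Theorem 11.** *Let $\mathcal C$ be $\eta$-interpolable in one round, with $\dim\mathcal C>\eta$. Put $\Gamma=(n-e)m-\dim\mathcal C+\eta$. Then $\Gamma\ge0$ and*
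$$
t<\Bigl(\frac\Gamma m+1\Bigr)\Bigl(\frac{\Gamma}{e(n-e)}+1\Bigr).
$$

*Proof.* Apply Lemma 10 to $\mathcal C$. No subspace of dimension at most $t$ generates $\mathcal C$, so there is a first index $i$ with $\delta_0+\dots+\delta_i>t$. For $j\le i$, the hypothesis applies to $Z_j$. Together with (1), it gives
$$
(n-e)m-\Gamma\le\dim\mathcal C/Z_j\le(m-z_j)(n-e-\delta_j+1).
$$
Hence $\delta_j\le\Gamma/m+1$ and $z_j\le\Gamma/(n-e)$. Since $z_i\ge ie$, we get $0\le i\le\Gamma/(e(n-e))$. The claim follows from $t<(i+1)(\Gamma/m+1)$. ∎

### C. Any number of rounds

Put
$$
\lambda=\frac{\eta+m+n}{\min(e,t)},\qquad \Phi(z,\nu)=(z\nu-ez-t\nu)_+ .
$$
Let $\mathcal C_{Z,Y}$ be the subcode of words whose columns lie in $Z$ and whose rows lie in $Y$.

**Theorem 12.** *If $\mathcal C$ is $\eta$-interpolable, then for all $Z$ and $Y$, of dimensions $z$ and $\nu$,*
$$
\dim\mathcal C_{Z,Y}\le\Phi(z,\nu)+\lambda(z+\nu)+\eta .
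$$

*Proof.* Choose $Z$ and $Y$ to maximize $\dim\mathcal C_{Z,Y}-\Phi(z,\nu)-\lambda(z+\nu)$, and suppose that the maximum exceeds $\eta$. Every subcode $\mathcal D\subseteq\mathcal C_{Z,Y}$ of codimension at most $\eta$ is then nonzero. We show that it is stalled, which is a contradiction.

The situation is symmetric under transposing and interchanging $e$ with $t$. So it suffices to prove $\sum_i\delta_i\le t$ for the chain of Lemma 10. This is clear if $N=0$.

Otherwise let $i=N-1$ and $w=z-z_i$. Then $w>e$, so $\lambda w\ge\eta+m+n$. By maximality,
$$
\dim\mathcal D/Z_i\ \ge\ \dim\mathcal C_{Z,Y}-\eta-\dim\mathcal C_{Z_i,Y}\ \ge\ \Phi(z,\nu)-\Phi(z_i,\nu)+m+n .
$$
The code $\mathcal D/Z_i$ consists of $w\times\nu$ matrices and has minimum rank $e+\delta_i$. Thus (1) gives
$$
\Phi(z,\nu)-\Phi(z_i,\nu)\le w\nu-(e+\delta_i)\max(w,\nu)\le w(\nu-e)-\delta_i\nu .
$$
Since $\Phi(z,\nu)\ge z(\nu-e)-t\nu$, we obtain
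$$
\delta_i\nu\le t\nu-z_i(\nu-e)+\Phi(z_i,\nu).
$$
If $\Phi(z_i,\nu)$ were positive, the right side would be zero. Hence $\Phi(z_i,\nu)=0$ and
$$
\delta_i\le t-(1-e/\nu)z_i. \tag{6}
$$
For $j<i$ we have $e+\delta_j\le\nu$, and therefore
$$
\delta_j\le(1-e/\nu)(e+\delta_j)\le(1-e/\nu)(z_{j+1}-z_j).
$$
Summing over $j<i$ and adding (6) gives $\sum_j\delta_j\le t$. ∎

Theorem 12 settles the square case. For long packets the adversary can do better, by choosing the dimension of the subspace in which to act. A code must pay for every scale of that dimension, and this produces the logarithm.

**Theorem 13.** *Let $0<\theta<6/\pi^2$, and put*
$$
m_0=\frac{n}{1-\theta\pi^2/6}\Bigl(1+\frac te+\frac t{n-e}\Bigr).
$$
*If $\mathcal C$ is $\eta$-interpolable, then*
$$
\dim\mathcal C\le(n-e)m-\theta tn\ln\Bigl(1+\frac m{m_0}\Bigr)+\lambda(m+n)+2\eta .
$$

*Proof.* Put $\Delta(z)=\theta tn\ln(1+z/m_0)$. From $\ln(1+u)\le\min(u,\sqrt u)$ we get, for $z>0$,
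$$
\frac{\Delta(z)}z\le\frac{tn}{m_0}\le\min(t,n-e),\qquad \frac{\Delta(z)^2}{z}\le\frac{t^2n^2}{m_0}. \tag{7}
$$
Suppose that the bound fails. Choose $Z$, of dimension $z$, to maximize
$$
\dim\mathcal C_Z-(n-e)z+\Delta(z)-\lambda z .
$$
Comparison with $\mathbb F_q^m$ shows that the maximum exceeds $\lambda n+2\eta$. In particular $z>0$. Let $\mathcal D\subseteq\mathcal C_Z$ have codimension at most $\eta$. Then
$$
\dim\mathcal D>(n-e)z-\Delta(z)+\lambda(z+n)+\eta. \tag{8}
$$
By (7), $\mathcal D$ is nonzero. Once more we show that it is stalled.

*Rows.* Take any $e$-dimensional subspace of $\mathbb F_q^n$. Let $Y$ be its closure for the transposed code, with threshold $t$, and let $\nu=\dim Y\ge e$. Suppose that $Y$ does not contain all rows of $\mathcal D$. Reduction modulo $Y$ then gives a nonzero code of $z\times(n-\nu)$ matrices with minimum rank above $t$. By (1), its dimension is at most $z(n-\nu-t)$. Subtracting this from (8) and using $\Delta(z)\le tz$, we find
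$$
\dim\mathcal C_{Z,Y}>(\nu-e)z+\lambda(z+n)+\eta .
$$
This contradicts Theorem 12. So the chosen subspace generates the transposed code.

*Columns.* Take the chain of Lemma 10. We must prove $\sum_i\delta_i\le t$, and we may assume $N\ge1$. For $i<N$ we have $z-z_i>e$. As before, maximality gives
$$
\dim\mathcal D/Z_i\ge(n-e)(z-z_i)-\bigl(\Delta(z)-\Delta(z_i)\bigr)+m. \tag{9}
$$
By (1), the left side is at most $(z-z_i)(n-e-\delta_i+1)$. Therefore
$$
\delta_i\le\varphi(z_i),\qquad\text{where}\quad\varphi(u)=\frac{\Delta(z)-\Delta(u)}{z-u}. \tag{10}
$$
The function $\varphi$ is nonincreasing, because $\Delta$ is concave. Also $\Delta(z)-\Delta(u)\le\theta tn\ln(z/u)$, so
$$
\int_0^z\varphi(u)\,du\le\theta tn\int_0^1\frac{\ln(1/v)}{1-v}\,dv=\frac{\pi^2}6\,\theta tn. \tag{11}
$$

Next we show that few steps of the chain can be much shorter than $n$. For $i\le N-2$, put $w_i=z_{i+1}-z_i$. The code $\mathcal D_{Z_{i+1}}/Z_i$ consists of $w_i\times n$ matrices and has minimum rank above $e$. By (1), its dimension is at most
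$$
(n-e)w_i-e(n-w_i)_+ .
$$
Similarly, $\dim\mathcal D/Z_{N-1}\le(n-e)(z-z_{N-1})$. These dimensions add up to $\dim\mathcal D/Z_0$. Comparison with (9) for $i=0$ yields
$$
\sum_{i=0}^{N-2}(n-w_i)_+\le\frac{\Delta(z)}e. \tag{12}
$$

Finally, use $n\le w_i+(n-w_i)_+$, together with (10), (11), (12) and (7):
$$
\begin{aligned}
\sum_{i=0}^{N-1}\delta_i
&\le\varphi(0)+\frac1n\sum_{i=0}^{N-2}\varphi(z_{i+1})\bigl(w_i+(n-w_i)_+\bigr)\\
&\le\frac{\Delta(z)}z+\frac1n\int_0^z\varphi(u)\,du+\frac{\Delta(z)^2}{enz}\\
&\le t\Bigl(\frac{\pi^2}6\theta+\frac n{m_0}\Bigl(1+\frac te\Bigr)\Bigr)\ \le\ t .
\end{aligned}
$$
Thus $\mathcal D$ is stalled, contrary to Definition 3. ∎

### D. The resulting rates

Fix $0<\rho<1$ and an integer $h\ge1$. Let $n\to\infty$, with $m=hn$ and $e=t=\lfloor\rho n\rfloor$. Let $R_{\rm int}(\rho,h)$ be the supremum of the limiting rates of $\eta$-interpolable codes with $\eta=o(n^2)$. This allows any splitting that is subexponential in the size of a codeword.

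**Theorem 14.**

*(i) For square matrices, $R_{\rm int}(\rho,1)=(1-2\rho)_+$.*

*(ii) For every $h$, $R_{\rm int}(\rho,h)\le(1-\rho-\rho/h)_+$, which is strictly below the capacity $(1-\rho)(1-\rho/h)$.*

*(iii) As $h\to\infty$,*
$$
\Bigl(\frac6{\pi^2}-o(1)\Bigr)\frac{\rho\ln h}h\ \le\ 1-\rho-R_{\rm int}(\rho,h)\ \le\ \frac{\rho(1+\ln h)}h .
$$

*(iv) If a limiting rate $1-\rho-\varepsilon>0$, with $0<\varepsilon<\rho$, is reached in one round, then $h\ge\rho(1-\rho)(\rho-\varepsilon)/\varepsilon^2$.*

*Proof.* Here $\lambda=o(n)$, so the error terms in Theorems 12 and 13 are $o(n^2)$. Theorem 12, applied to the full spaces, gives (ii) and the upper bound in (i). The KK codes attain (i).

In Theorem 13, the ratio $m_0/n$ tends to a constant $c$ that depends only on $\rho$ and $\theta$. Hence
$$
1-\rho-R_{\rm int}(\rho,h)\ge\frac{\theta\rho}h\ln\Bigl(1+\frac hc\Bigr)
$$
for every $\theta<6/\pi^2$. This gives the left inequality in (iii). The right inequality follows from Corollary 7 and Lemma 9.

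For (iv), put $\Gamma=(\varepsilon+o(1))hn^2$ in Theorem 11. In the limit this gives $\rho\le\varepsilon\bigl(1+\varepsilon h/(\rho(1-\rho))\bigr)$, which is the claim. ∎

## VI. Discussion and Conclusions

Repeated interpolation lowers the packet length needed for rate $1-\rho-\varepsilon$ from order $n/\varepsilon^2$ to order $(n/\varepsilon)\log(1/\varepsilon)$. The first order is optimal for one round, and the second is optimal for any number of rounds. At no fixed ratio $h$ does interpolation reach the list-decoding capacity.

Our results stop short in two respects. First, the constants in Theorem 14(iii) differ by a factor of $\pi^2/6$, and we do not know which is correct. Second, the converse applies only to the class in Definition 3, so the questions of [8] and [11] remain open for other decoders. It does not cover nonlinear codes or nonlinear equations. Nor does it cover equations that are valid only for some error patterns, splittings that use more of the received word than the current subcode reveals, or decoders that can avoid the stalled subcodes. Theorem 14 shows that a solution to either question has to leave this class.

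## Appendix

*Proof of Lemma 1.* Number the coordinates $0,\dots,h-1$, and take distinct $\beta_0,\dots,\beta_{h-1}\in\mathbb F$. Let $S_s$ consist of the vectors $v$ with
$$
\sum_{j=0}^{h-1}\beta_j^{\,l}\,v_j^{q^j}=0,\qquad 0\le l<s .
$$
The nesting and the bound on the codimension are immediate.

Put $\Lambda$ in reduced echelon form, using the last nonzero positions $j_1,\dots,j_s$ as pivots. A vector $v\in\Lambda$ is determined by the values $y_a=v_{j_a}$. Every other coordinate $v_j$ is an $\mathbb F$-linear combination of those $y_b$ with $j_b>j$.

The Vandermonde matrix on the pivot columns is invertible. So on $\Lambda\cap S_s$, each $y_a^{q^{j_a}}$ equals a fixed linear combination of terms $y_b^{q^j}$ with $j<j_b$. Give $y_b$ the weight $q^{-j_b}$. Each of these relations replaces a monomial of weight $1$ by monomials of weight at most $1/q$.

By repeated substitution, every polynomial function on $\Lambda\cap S_s$ is a combination of monomials in which each $y_a$ has exponent below $q^{j_a}$. Every $\mathbb F$-valued function on this finite set is polynomial. Hence $|\Lambda\cap S_s|\le q^{j_1+\dots+j_s}\le q^{h^2}$. ∎

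*Proof of Lemma 2.* Put $\omega=h^2$, $d=\lfloor\varepsilon m/(2\omega)\rfloor$ and $M=\lceil m/d\rceil$. For large $n$ we have $M\le3\omega/\varepsilon$. Let $\mathbb E=\mathbb F_{q^d}$, and embed $\mathbb F_q^m$ linearly into the polynomials over $\mathbb E$ of degree below $M$.

Choose $\gamma\in\mathbb E^*$ of order greater than $K=\max(M,2\omega n)$. At most $K^2$ elements have order at most $K$, and $|\mathbb E|$ is exponential in $n$. So $\gamma$ is found by trying $K^2+1$ elements. The fields themselves are constructed in deterministic polynomial time [19]. Define
$$
G_i=\bigl\{p\in\mathbb F_q^m:\ p(\gamma^{2\omega i+j})=0\ \text{ for }0\le j<2\omega\bigr\}.
$$
Its codimension is at most $2\omega d\le\varepsilon m$.

Take a nonzero subspace of dimension at most $\omega$. Its $\mathbb E$-span has a basis $p_1,\dots,p_l$ with distinct degrees, where $l\le\omega$. The polynomial
$$
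P(X)=\det\bigl[p_a(\gamma^jX)\bigr]_{1\le a\le l,\ 0\le j<l}
$$
has degree below $\omega M$. It is nonzero, because its leading coefficient is a nonzero multiple of the Vandermonde determinant in the distinct elements $\gamma^{\deg p_a}$.

If the subspace meets $G_i$ nontrivially, then $P$ vanishes at the $\omega$ points $\gamma^{2\omega i+j}$, $0\le j<\omega$. These points are distinct for distinct pairs $(i,j)$. So this happens for fewer than $M$ indices $i$. ∎
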